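\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cV{{\mathcal V}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\Id{\mathbb{I}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title[Rare events to all orders]
{Rare events, escape rates and resonances:\\ exact formulae to all orders}
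\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a convergent series for the displacement of the discrete eigenvalues of a transfer operator, simple or not, under a rare event. It contains the first order formula of Keller and Liverani and needs no spectral assumption on the perturbed operator. For expanding interval maps with a small hole it yields complete asymptotic expansions of the escape rate, proofs of two predictions of Dettmann, and the displacement of the subleading eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A rare event, such as the passage through a small hole, changes the transfer operator of a chaotic system by an amount that is small in probability but typically of order one in operator norm. Analytic perturbation theory therefore does not apply. The spectrum is nevertheless stable \cite{KL99}, and Keller and Liverani \cite{KL09} found the first order term in the displacement of the leading eigenvalue, which governs the escape rate. Their formula has since been applied to Gibbs measures \cite{FP} and to hitting times \cite{Ke}, and it has been extended to random cocycles \cite{AFGV}.

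As far as we know, the general theory has remained a first order theory of a simple leading eigenvalue. For a hole of size $\ve$ its relative error is at best $\cO(\ve|\log\ve|)$, see \cite{Ke}. Further terms have been obtained when the open system has an explicit characteristic equation \cite{De,GDA,CKD}, or when the perturbation happens to be small in norm \cite{DFSU}.

Here we prove an exact formula. It is a convergent series, built from the resolvent of the unperturbed operator and finitely many steps of the perturbed one. It holds for every eigenvalue outside the essential spectral radius, whatever its multiplicity and Jordan structure. Its only hypothesis is one inequality, and its constants depend on the unperturbed operator alone. The spectral gap of the perturbed operator, which is assumed in \cite{KL09}, becomes a conclusion. Conversely, the first five of the seven hypotheses of \cite{KL09} already imply ours.

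The following examples are taken from section~\ref{sec:appl}. We write $\gamma$ for the escape rate.

Consider the doubling map with the hole $[z,z+\ve]$, where $z$ is rational. Put $\theta=1-2^{-p}$ if $z$ has period $p$, and $\theta=1$ if $z$ is not periodic. Then
\begin{equation}\label{eq:doubling}
  \gamma=\theta\ve+\theta^2\ve^2\log_2\frac1\ve+\cO(\ve^2).
\end{equation}
Dettmann \cite{De} derived this for $z=0$ and proposed it for all rational $z$ on numerical evidence. We prove it for nonlinear maps and without Markov assumptions. Under further mild conditions we continue it to all orders.

For a typical $z$ the behaviour is different. Let $\mu$ be the absolutely continuous invariant measure of a piecewise expanding map, $\chi$ its Lyapunov exponent, and $H=[z,z+\ve]$. For $\mu$-almost every $z$,
\begin{equation}\label{eq:typical-intro}
  \limsup_{\ve\to0}\frac{\gamma-\mu(H)}{\mu(H)^2\log(1/\ve)}=\frac1\chi,
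  \qquad
  \liminf_{\ve\to0}\frac{\gamma-\mu(H)}{\mu(H)^2\log(1/\ve)}=-\infty ,
\end{equation}
although the quotient tends to $1/\chi$ in probability. We determine the negative excursions by an integral test, which confirms and sharpens a second prediction of \cite{De}. The fluctuations in probability obey a central limit theorem.

Finally, let the hole shrink to a periodic point with Lyapunov exponent $\chi_z$. A simple subleading eigenvalue $\lambda_0$ then moves by a fractional power $\ve^\beta$, where $\beta=1+\chi_z^{-1}\log|\lambda_0|$, times an oscillating factor that we identify.

Section~\ref{sec:abstract} contains the main result, Theorem~\ref{thm:main}, and two corollaries for families of operators. Section~\ref{sec:appl} treats interval maps. In section~\ref{sec:related} we discuss earlier work and the limits of the method. The abstract results are proved in section~\ref{sec:proof}.

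\section{An abstract expansion}\label{sec:abstract}

Let $P_0$ be a bounded operator on a complex Banach space $(V,\|.\|)$, and let $\lambda_0$ be an eigenvalue whose modulus exceeds the essential spectral radius of $P_0$. Denote by $\Pi$ its spectral projection, by $d$ the dimension of $V_0:=\Pi V$, and by $s$ the size of its largest Jordan block. Put
\[
  G(\zeta):=(\zeta-\lambda_0^{-1}P_0)^{-1}.
\]
Given another bounded operator $P$, let
\[
  D:=P_0-P,\qquad L_k:=\lambda_0^{-(k+1)}P^kD\quad(k\geq0).
\]
For an open system, $L_k$ takes the mass that lies in the hole and lets it evolve for $k$ further steps. This mass spreads out, so $L_k$ becomes small in norm although $D$ is not. We call an integer $n\geq0$ \emph{admissible} if
\begin{equation}\tag{H}\label{H}
  (n+1)^s\,\|L_n\|+\sum_{k=0}^{n-1}\|\Pi L_k\|\leq c_* .
\end{equation}

\begin{thm}\label{thm:main}
There are constants $r,c_*\in(0,\frac14]$ and $C_*\leq(2c_*)^{-1}$, depending only on $P_0$ and $\lambda_0$, such that the following holds for every bounded operator $P$ and every admissible $n$.
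\begin{enumerate}[a)]
\item The spectrum of $\lambda_0^{-1}P$ in the disc $B_n:=\{|\zeta-1|\leq r/(n+1)\}$ consists of $d$ eigenvalues $\zeta_1,\dots,\zeta_d$, counted with algebraic multiplicity. If $P_0$ has no other spectral value of modulus $\geq|\lambda_0|$, the remaining spectrum of $\lambda_0^{-1}P$ lies in $\{|\zeta|<1-r/(n+1)\}$.
\item If $F$ is holomorphic near $B_n$ and $F(1)=0$, then
\begin{equation}\label{eq:main}
  \sum_{i=1}^dF(\zeta_i)=\sum_{j=1}^\infty\Gamma_j,\qquad
  \Gamma_j:=\frac{(-1)^j}{j}\,\tr\Res_{\zeta=1}
  \Big[F'(\zeta)\,\zeta^{-jn}\big(L_nG(\zeta)\big)^j\Big].
\end{equation}
The residues have finite rank, and
\begin{equation}\label{eq:term-bound}
  |\Gamma_j|\leq\frac{\max_{B_n}|F'|}{n+1}\,\big(C_*(n+1)^s\|L_n\|\big)^j .
\end{equation}
\item If $s=1$, the $\zeta_i$ are the eigenvalues of an operator $M$ on $V_0$, the same for all admissible $n$, such that for every $k\geq0$
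\begin{equation}\label{eq:matrix}
  \big\|M^k(\Id-M)-\Pi L_k|_{V_0}\big\|\leq C_*\,\|\Pi L_n\|\,\|L_k\Pi\| .
\end{equation}
\end{enumerate}
\end{thm}

The choices $F=(\zeta-1)^k$, $k=1,\dots,d$, determine all the $\zeta_i$. The constants do not depend on $\|P\|$.

For a simple eigenvalue write $\Pi=\vf_0\otimes\nu_0$. Then
\begin{equation}\label{eq:laurent}
  G(\zeta)=\frac{\Pi}{\zeta-1}+\sum_{l\geq1}(1-\zeta)^{l-1}R^l,\qquad
  R:=(\Id-\lambda_0^{-1}P_0)^{-1}(\Id-\Pi).
\end{equation}
Since $\nu_0(L_k-L_{k+1})=\lambda_0^{-(k+2)}\nu_0DP^kD$, we have
\begin{equation}\label{eq:an}
  a_n:=\nu_0(L_n\vf_0)=\lambda_0^{-1}\Big(\nu_0(D\vf_0)-\sum_{k=0}^{n-1}\lambda_0^{-(k+1)}\nu_0(DP^kD\vf_0)\Big).
\end{equation}
With $F=-\log$, the series \eqref{eq:main} begins as follows:
\begin{equation}\label{eq:first-terms}
  -\log\zeta_1=a_n+\Big[\big(n+\tfrac12\big)a_n^2-\nu_0(L_nRL_n\vf_0)\Big]+\dots
\end{equation}
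In general, inserting \eqref{eq:laurent} shows that
\begin{equation}\label{eq:top}
  \Gamma_j=\frac1j\binom{jn+j-1}{j-1}a_n^j+\text{terms of degree at most $j-2$ in $n$}.
\end{equation}
Each of these finitely many terms is a polynomial in $n$ times a product of numbers
\begin{equation}\label{eq:words}
  \nu_0(L_nR^{l_1}L_n\cdots R^{l_i}L_n\vf_0),\qquad i\geq0,\quad l_1,\dots,l_i\geq1,
\end{equation}
in which $L_n$ occurs $j$ times altogether.

We now compare with \cite{KL09}. There one considers uniformly bounded operators $P_\ve$, and hypotheses (A1)--(A5) amount to the following, with $D_\ve=P_0-P_\ve$:
\begin{equation}\label{eq:A15}
\begin{gathered}
  \lambda_\ve^{-1}P_\ve=\vf_\ve\otimes\nu_\ve+Q_\ve,\quad
  Q_\ve\vf_\ve=0,\quad \nu_\ve Q_\ve=0,\quad \nu_\ve(\vf_\ve)=\nu_0(\vf_\ve)=1,\\
  \sum_k\sup_\ve\|Q_\ve^k\|<\infty,\qquad \sup_\ve\|\vf_\ve\|<\infty,\qquad
  \eta_\ve:=\|\nu_0D_\ve\|\to0 .
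\end{gathered}
\end{equation}
(If necessary we complexify and complete $V$.) In particular $\|Q_\ve^k\|\leq C\rho^k$ for some $\rho<1$.

\begin{cor}\label{cor:KL09}
Assume \eqref{eq:A15}. There are $n_0,c,C>0$ such that, for small $\ve$, every $n\in[n_0,c/\eta_\ve]$ is admissible for $P=P_\ve$, and
\[
  -\log\frac{\lambda_\ve}{\lambda_0}=\sum_{j\geq1}\Gamma_j,\qquad
  |\Gamma_j|\leq C^jn^{j-1}(\eta_\ve+\rho^n)^j .
\]
Moreover, uniformly in all $n\geq0$,
\begin{equation}\label{eq:finite-time}
  (1+\cO(\eta_\ve))\Big(1-\frac{\lambda_\ve}{\lambda_0}\Big)
  =\Big(\frac{\lambda_0}{\lambda_\ve}\Big)^na_n+\cO\big(\rho^n\eta_\ve\|D_\ve\vf_0\|\big).
\end{equation}
\end{cor}

Put $\Delta_\ve=\nu_0(D_\ve\vf_0)$. The two remaining hypotheses of \cite{KL09} are (A6), that $\eta_\ve\|D_\ve\vf_0\|=\cO(|\Delta_\ve|)$, and (A7), that the limits $q_k=\lim_{\ve\to0}\Delta_\ve^{-1}\nu_0(D_\ve P_\ve^kD_\ve\vf_0)$ exist. Under these hypotheses, divide \eqref{eq:finite-time} by $\Delta_\ve$, let $\ve\to0$ and then let $n\to\infty$. This gives their formula
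\begin{equation}\label{eq:KL}
  \lim_{\ve\to0}\frac{\lambda_0-\lambda_\ve}{\Delta_\ve}=1-\sum_{k\geq0}\lambda_0^{-(k+1)}q_k .
\end{equation}
If $\Delta_\ve=0$, then (A6) and the case $n=0$ of \eqref{eq:finite-time} give $\lambda_\ve=\lambda_0$. So \cite[Theorem 2.1]{KL09} is contained in the corollary.

The next result shows that the series \eqref{eq:main} is available whenever the stability theorem of \cite{KL99} is. It also extends \eqref{eq:KL} to multiple and to subleading eigenvalues.

\begin{cor}\label{cor:KL99}
Let $|.|\leq\|.\|$ be a seminorm and $0<\alpha<|\lambda_0|$. Suppose that, for all $k$, all $f$ and all $\ve$ including $\ve=0$,
\[
  \|P_\ve^kf\|\leq C\alpha^k\|f\|+C_k|f|,\qquad |D_\ve f|\leq\tau_\ve\|f\|,
\]
where $\tau_\ve\to0$ as $\ve\to0$.
\begin{enumerate}[a)]
\item Every large $n$ is admissible for $P_\ve$ once $\ve$ is small enough.
\item Let $s=1$ and $\eta_\ve=\|\Pi D_\ve\|$. Let $\Delta_\ve\neq0$ be numbers with $\eta_\ve\|D_\ve\Pi\|=\cO(|\Delta_\ve|)$ and $\eta_\ve\tau_\ve=o(|\Delta_\ve|)$. If, as operators on $V_0$,
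\[
  \Delta_\ve^{-1}\Pi D_\ve\to b\quad\text{and}\quad\Delta_\ve^{-1}\Pi D_\ve P_\ve^kD_\ve\to q_k\quad(k\geq0),
\]
then the operators $M_\ve$ of Theorem~\ref{thm:main}c) satisfy
\[
  \lim_{\ve\to0}\frac{\lambda_0(\Id-M_\ve)}{\Delta_\ve}=b-\sum_{k\geq0}\lambda_0^{-(k+1)}q_k .
\]
\end{enumerate}
\end{cor}

\begin{rem}
Let $V=\bC$ and $P_0=1$. Then $\Gamma_j$ equals the first term of \eqref{eq:top}, and the series diverges if $|L_n|>n^n/(n+1)^{n+1}\sim(en)^{-1}$. So \eqref{eq:term-bound} has the right order for $s=1$. The choice $P=0$, $n=1$ shows that the sum in \eqref{H} cannot be omitted.
\end{rem}

\begin{rem}
Unlike \eqref{eq:finite-time}, formula \eqref{eq:KL} is false without (A6). Take $V=\ell^1$ with basis $e_0,e_1,\dots$, and let $P_0$ be the coordinate projection onto $e_0$. For $\ve=1/N$ put $\Delta_\ve=2^{1-N}\ve$ and
\[
  P_\ve e_0=(1-\Delta_\ve)e_0+e_1,\quad P_\ve e_i=\tfrac12e_{i+1}\ \ (0<i<N),\quad P_\ve e_N=\ve e_0,
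\]
with $P_\ve e_i=0$ for $i>N$. Up to $\cO(\ve)$ in norm, $P_\ve$ is block triangular with diagonal blocks $1$ and an operator of norm at most $\frac12$. Hence \eqref{eq:A15} holds, with $\eta_\ve=\ve$. All $q_k$ vanish, yet $\lambda_\ve=1$, because $e_0+\sum_{i=1}^N2^{1-i}e_i$ is fixed.
\end{rem}

\section{Applications to piecewise expanding interval maps}\label{sec:appl}

Let $m$ be Lebesgue measure and let $\cZ_1$ be a finite or countable partition of $[0,1]$, modulo a null set, into open intervals. Let $T:\bigcup_{Z\in\cZ_1}Z\to[0,1]$ be a $C^2$ diffeomorphism on each of them. An orbit stops when it leaves the domain of $T$. Denote by $\cZ_k$ the cylinders of order $k$ and by $Z_k(x)$ the one containing $x$. For $Z\in\cZ_k$ put $w(Z)=\sup_Z|(T^k)'|^{-1}$.

Let $V=\BV$, where $\|f\|$ is the variation of $f$ extended by zero to $\bR$. Then $\|f\|_\infty\leq\|f\|$, and $\|1_If\|\leq\|f\|$ for every interval $I$. Let $P_0$ be the Perron--Frobenius operator. We assume:
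\begin{itemize}
\item the set $\cV$ of endpoints of the intervals $TZ$, $Z\in\cZ_1$, is finite;
\item the inverse branches $v$ of $T$ satisfy $|v''|\leq C|v'|$;
\item $\alpha_0:=\lim_k(\sup_{\cZ_k}w)^{1/k}<1$;
\item $T$ is mixing, in the sense that $1$ is a simple eigenvalue of $P_0$ and there is no other eigenvalue of modulus one.
\end{itemize}
We call $T$ \emph{smooth} if moreover $|v^{(l)}|\leq C_l|v'|$ for all $l$. By the chain rule and uniform contraction, these distortion bounds pass to the inverse branches of $T^k$, with constants independent of $k$. The Gauss map and all mixing piecewise $C^2$ expanding maps with finitely many branches are included. From now on $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Escape rates to second order}

Let $H$ be an interval of length $\ve$ and put $P=P_H$, where $P_Hf=P_0(1_{[0,1]\setminus H}f)$. Bounded distortion gives
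\begin{equation}\label{eq:branch}
  \|P_0^k(1_Zf)\|\leq Cw(Z)\|1_Zf\|\qquad(Z\in\cZ_k).
\end{equation}
For each $k$ there are only finitely many images $T^kZ$, so $w(Z)\leq C_km(Z)$. Also $\|1_Zf\|\leq 3\Var_Zf+2m(Z)^{-1}\int_Z|f|\,dm$, and the points of $Z$ that avoid $H$ for $k$ steps form at most $k+1$ intervals. Summing over $Z$, we obtain
\[
  \|P_H^kf\|\leq C(k+1)\sup_{\cZ_k}w\cdot\|f\|+C_k\|f\|_1 .
\]
By iteration, for any $\alpha\in(\alpha_0,1)$ and uniformly in $H$,
\begin{equation}\label{eq:LY}
  \|P_H^kf\|\leq C(\alpha^k\|f\|+\|f\|_1).
\end{equation}
In particular the essential spectral radius of $P_0$ is at most $\alpha_0$ \cite{He}. Hence $\|P_0^kf-m(f)\vf_0\|\leq C\rho^k\|f\|$ for some $\rho<1$, where $\vf_0$ is the invariant density. We write $\mu=\vf_0m$.

Take $\lambda_0=1$ and $\nu_0=m$. With
\[
  A_k:=\{x\in H:T^ix\notin H\text{ for }1\leq i\leq k\}
\]
we have $L_kf=P_0^{k+1}(1_{A_k}f)$ and $a_k=\mu(A_k)$. Furthermore
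\[
  \|\Pi L_k\|\leq C\ve,\qquad\|L_k\|\leq C(\alpha^k+\ve).
\]
So all $n\in[n_0,c/\ve]$ are admissible. The eigenvalue $\zeta_1$ is real by symmetry, and it is the spectral radius of $P_H$. Thus $\gamma(H):=-\log\zeta_1$ is the \emph{escape rate}, the exponential decay rate of $m(P_H^k1)$.

\begin{prop}\label{prop:second}
For all intervals $H$ of small length $\ve$ and all $k\leq\ve^{-1/2}$,
\begin{equation}\label{eq:second}
  \big|\gamma(H)-\mu(A_k)-k\,\mu(A_k)^2\big|\leq C\ve\,(\ve+\|L_k\|).
\end{equation}
If $A_k$ is an interval and $H$ lies in one element of $\cZ_{k+1}$, both modulo null sets, then $\|L_k\|\leq C\ve/m(T^{k+1}H)$.
\end{prop}

\begin{proof}
By \eqref{eq:matrix} with $n=n_0$,
\[
  e^{-k\gamma}(1-e^{-\gamma})=a_k+\cO(\ve\|L_k\|).
\]
The case $k=0$ gives $\gamma=\cO(\ve)$. Since $k^2\ve^3\leq\ve^2$, it follows that $\gamma=a_k(1+k\gamma)+\cO(\ve^2+\ve\|L_k\|)$. Solving for $\gamma$ gives \eqref{eq:second}. The last claim follows from \eqref{eq:branch} and bounded distortion.
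\end{proof}

Thus for every small interval the error in \eqref{eq:second} is $\cO(\ve^2)$ as soon as $\alpha^k\leq\ve$.

\begin{description}
\item[The Gauss map] Let $z=\frac{\sqrt5-1}2$, and let $H$ consist of the numbers whose continued fraction begins with $k\geq2$ ones. Then $T^kH=(0,1)$, and $A_{k-1}$ is the interval on which the next digit is not $1$. Binet's formula gives $m(H)=5z^{2k+3}+\cO(z^{4k})$. Since $1-z^2=z$ and $\vf_0(z)=z/\log2$, we find
\[
  \gamma(H)=c_Gz^{2k}+c_G^2\,k\,z^{4k}+\cO(z^{4k}),\qquad c_G=\frac{5z^5}{\log2}\approx0.6504 .
\]
The first term is formula (1.2) of \cite{KL09}.
\end{description}

\subsection{Holes shrinking to an eventually periodic point}

Let $H_\ve=[z,z+\ve]$. The map $T$ acts on one-sided points $x^\pm$, provided the corresponding one-sided neighbourhood lies in a single branch. We assume that the orbit of $z^+$ is always defined and that, after $q\geq0$ steps, it enters a cycle of length $p$. We take $q$ and $p$ minimal. Let $\Lambda>1$ be the multiplier of the cycle and $\chi_z=p^{-1}\log\Lambda$. Put
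\[
  (A,\theta)=
  \begin{cases}
    (H_\ve\setminus T^{-p}H_\ve,\ 1-\Lambda^{-1})&\text{if }q=0,\\
    (H_\ve,\ 1)&\text{if }q>0 .
  \end{cases}
\]

If $T$ is smooth, then $T^p$ is smoothly conjugate to its linear part near the cycle, by Sternberg's theorem \cite{St}. Hence for some small $t_0$ there is a $C^\infty$ chart $\kappa$ on $[0,t_0]$ with $\kappa(0)=z$ and $\kappa'(0)=1$ such that $\tilde\kappa:=T^q\circ\kappa$ satisfies $T^p\tilde\kappa(t)=\tilde\kappa(\Lambda t)$ for $t\leq t_0/\Lambda$.

We say that a point $x$ \emph{approaches $z$ slowly} if, for every $b>0$, we have $T^ix\in(z,z+e^{-bi})$ for only finitely many $i$. This holds if $x$ has a finite orbit. Since $m(T^{-i}I)\leq Cm(I)$, it also holds for almost every $x$.

\begin{thm}\label{thm:periodic}
\begin{enumerate}[a)]
\item As $\ve\to0$,
\[
  \gamma(H_\ve)=\mu(A)+\frac{\mu(A)^2}{\chi_z}\log\frac1\ve+\cO(\ve^2).
\]
If $\vf_0(x)=\vf_0(z^+)+\cO(x-z)$ for $x>z$, then $\mu(A)$ may be replaced by $\theta\vf_0(z^+)\ve$.
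\item Let $T$ be smooth, and suppose that the points of $\cV$ approach $z$ slowly. For almost every $t\in(0,t_0]$, namely whenever $\tilde\kappa(t)$ approaches $z$ slowly, there are polynomials
\[
  \pi_j(k)=\frac{(jp)^{j-1}}{j!}\big(\theta\vf_0(z^+)t\big)^jk^{j-1}+\text{lower order terms}
\]
such that, for every $l\geq1$ and as $k\to\infty$,
\[
  \gamma\big(\kappa[0,t\Lambda^{-k}]\big)=\sum_{j=1}^l\pi_j(k)\Lambda^{-jk}+\cO\big(k^l\Lambda^{-(l+1)k}\big).
\]
\item Let $T$ be smooth, and let $\lambda_0$ be any algebraically simple eigenvalue of $P_0$ with $|\lambda_0|>\alpha_0$ and with eigenprojection $\vf\otimes\nu$. Put $\beta=1+\chi_z^{-1}\log|\lambda_0|$. Put $\theta'=1-\lambda_0^{-p}\Lambda^{-1}$ if $q=0$, and $\theta'=1$ otherwise. Then the eigenvalue $\lambda_\ve$ of $P_{H_\ve}$ near $\lambda_0$ satisfies
\[
  1-\frac{\lambda_\ve}{\lambda_0}=\theta'\,\vf(z^+)\,g(\ve)+o(\ve^\beta),
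\]
where $g$ is continuous on $(0,\infty)$ and $g(\Lambda t)=\lambda_0^p\Lambda\,g(t)$. Suppose in addition that $T$ has finitely many branches and that every interval has an iterate covering $[0,1]$ up to a finite set. Then $g\not\equiv0$.
\end{enumerate}
\end{thm}

Part a) contains \eqref{eq:doubling}. The hypothesis on $\cV$ in b) holds for all maps with full branches and for all finite Markov maps. Examples of subleading eigenvalues as in c) can be found in \cite{DFS}.

\begin{proof}
a) Choose $\delta$ so small that the open one-sided $\delta$-neighbourhoods of the points $T^i(z^+)$ are disjoint and each lies in one branch. If $q=0$, require also $(T^p)'>1$ on $(z,z+\delta)$. Let $k+1$ be the first time at which $m(T^{k+1}H_\ve)>\delta$. Then $H_\ve$ lies in one element of $\cZ_{k+1}$, and $k=\chi_z^{-1}\log(1/\ve)+\cO(1)$ by bounded distortion.

Up to time $k$, a point of $H_\ve$ can return to $H_\ve$ only if $q=0$, and only at multiples of $p$. In that case $T^{ip}x$ increases with $i$, so a point that does not return at time $p$ does not return later. Hence $A_k=A$, which is an interval of length $\theta\ve+\cO(\ve^2)$. Now apply Proposition~\ref{prop:second}.

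\smallskip
For b) and c) we take $t_0$ so small that the intervals $T^i\kappa[0,t_0]$, $i\leq q+p$, are shorter than $\delta$. Put
\[
  h=\Lambda^{-k},\qquad H=\kappa[0,th],\qquad n=q+kp-1,\qquad J=[(1-\theta)t,t],
\]
with $k$ large. As in a), $A_i\in\{H,A\}$ for $i\leq n$, and $A_n=A=\kappa(hJ)$. Since $T^{n+1}\kappa(hy)=\tilde\kappa(y)$, the function $P_0^{n+1}(1_Af)$ vanishes outside $\tilde\kappa(J)$, and
\begin{equation}\label{eq:zoom}
  P_0^{n+1}(1_Af)(\tilde\kappa(y))=\frac{h\,\kappa'(hy)}{|\tilde\kappa'(y)|}\,f(\kappa(hy))\qquad(y\in J).
\end{equation}
The same holds for $H$ with $[0,t]$ in place of $J$. In particular, for $I=A$ and for $I=H$,
\begin{equation}\label{eq:zoom-bound}
  \|P_0^{n+1}(1_If)\|\leq Ch\,\|1_If\|,
\end{equation}
uniformly for $t$ bounded away from zero.

\smallskip
b) Let $\cC$ be the space of functions that are $C^\infty$ on the closed interval $\tilde\kappa(J)$ and vanish elsewhere. Let $\cT$ be the space of $f\in\BV$ such that, for every $l$, some polynomial $\omega$ satisfies $\|1_{H_\ve}(f-\omega)\|=\cO(\ve^l)$. We claim that
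\begin{equation}\label{eq:claim}
  \vf_0\in\cT\qquad\text{and}\qquad R^l\cC\subset\cT\quad(l\geq1).
\end{equation}
Take $f\in\cC$ or $f=1$, and put $u_i=P_0^if-P_0^{i+1}f$. Then $\|u_i\|\leq C\rho^i$ and
\[
  f-\Pi f=\sum_{i\geq0}u_i,\qquad R^lf=\sum_{i\geq0}\binom{i+l}{l}u_i .
\]
So it suffices to prove that $\sum c_iu_i\in\cT$ whenever $c_i$ grows polynomially.

Let $\cS$ consist of $\cV$ and the two endpoints of $\tilde\kappa(J)$. One endpoint is $\tilde\kappa(t)$. The other is either mapped to $\tilde\kappa(t)$ by $T^p$ or has a finite orbit. Thus all points of $\cS$ approach $z$ slowly. Let $(z,z+\ve_i)$ be the largest such subinterval of $(0,1)$ that avoids $\bigcup_{j\leq i+1}T^j\cS$. Then $\ve_i\geq c_be^{-bi}$ for every $b>0$.

Write $P_0^if$ and $P_0^{i+1}f$ as sums over inverse branches. Both are smooth on $(z,z+\ve_i)$. By the distortion bounds and $\sup_i\|P_0^i1\|_\infty<\infty$, each of their derivatives is bounded there uniformly in $i$. On any interval of length at least $\xi$, Taylor's formula gives
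\[
  \sup|u^{(l)}|\leq C_l\big(\xi^{-l}\sup|u|+\xi\sup|u^{(l+1)}|\big).
\]
We apply this with $\xi=c_be^{-bi}$ and $b$ small. It shows that, for some $\rho_l\in(\rho,1)$, the derivatives of $u_i$ up to order $l$ are $\cO(\rho_l^i)$ on $(z,z+\ve_i)$. Let $\omega_i$ be the Taylor polynomial of $u_i$ at $z^+$ of degree $l-1$. Then $\|1_{H_\ve}(u_i-\omega_i)\|$ is $\cO(\rho_l^i\ve^l)$ if $\ve\leq\ve_i$, and $\cO(\rho_l^i)$ otherwise. In both cases it is $\cO(\ve^l\rho_l^i\ve_i^{-l})$. Since $\rho_l^i\ve_i^{-l}$ decays exponentially, the polynomial $\omega=\sum c_i\omega_i$ has the required property. This proves \eqref{eq:claim}.

Let $f\in\cT$. Apply \eqref{eq:zoom-bound} to $f-\omega$ and \eqref{eq:zoom} to $\omega$. This shows that $L_nf$ has an asymptotic expansion in $\BV$ in the powers $h,h^2,\dots$, with coefficients in $\cC$. By \eqref{eq:claim} and induction, each number \eqref{eq:words} has an asymptotic expansion in powers of $h$, beginning with $h^{i+1}$. In particular $a_n=\theta\vf_0(z^+)th+\cO(h^2)$. By \eqref{eq:term-bound}, $\sum_{j>l}|\Gamma_j|=\cO(n^lh^{l+1})$. Now use \eqref{eq:top} and $n=q+kp-1$, and collect powers of $h$.

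\smallskip
c) We have $\beta>0$, because $e^{-\chi_z}\leq\alpha_0<|\lambda_0|$. Write $H_\ve=\kappa[0,th]$ with $t\in(t_0/\Lambda,t_0]$, so that $th=\ve+\cO(\ve^2)$. Now $L_if=\lambda_0^{-(i+1)}P_0^{i+1}(1_{A_i}f)$, and $|\lambda_0|^{-kp}h=h^\beta$. Thus \eqref{eq:zoom-bound} gives $\|L_n\|=\cO(h^\beta)$. Since $\nu=\lambda_0^{-(n+1)}\nu P_0^{n+1}$, it also gives
\begin{equation}\label{eq:nu-small}
  |\nu(1_If)|\leq Ch^\beta\|1_If\|\qquad(I=A,H).
\end{equation}
As $\nu L_if=\nu(1_{A_i}f)$, the integer $n$ is admissible. Theorem~\ref{thm:main}b) with $F=1-\zeta$ yields
\[
  1-\lambda_\ve/\lambda_0=\nu(1_A\vf)+\cO(nh^{2\beta}).
\]

For $0<y\leq t_0$ put $e_y=1_{\kappa[0,y]}\,(\kappa^{-1})'$ and $g(y)=\nu(e_y)$. The relation $P_0^{q+p}e_y=\Lambda^{-1}P_0^qe_{\Lambda y}$ gives the functional equation, by which we extend $g$ to $(0,\infty)$. By \eqref{eq:LY} with $\alpha<|\lambda_0|$, the functional $\nu$ is $L^1$-continuous on bounded subsets of $\BV$. So $g$ is continuous, and the functional equation gives $g(th)=g(\ve)+o(\ve^\beta)$. The function $1_A(\vf-\vf(z^+)(\kappa^{-1})')$ tends to zero in $\BV$. Hence \eqref{eq:nu-small} gives
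\[
  \nu(1_A\vf)=\vf(z^+)\,\nu\big(1_A(\kappa^{-1})'\big)+o(h^\beta)=\theta'\vf(z^+)g(th)+o(h^\beta).
\]

Finally suppose that $g\equiv0$. Approximation by step functions shows that $\nu$ vanishes on all $\BV$ functions supported in $I=\kappa[0,t_0]$. Under the additional hypothesis, $\inf P_0^j1_I>0$ for some $j$. Every $f\in\BV$ is then the image under $P_0^j$ of such a function, namely of $1_I\cdot(f/P_0^j1_I)\circ T^j$. So $\nu=0$, a contradiction.
\end{proof}

As a check, take the doubling map and $H=[0,\ve]$ with $\ve=2^{-k}$, and let $n=k-1$. Then $L_n1=\ve1_{[1/2,1]}$ and $R1_{[1/2,1]}=1_{[1/2,1]}-\frac12$. Formula \eqref{eq:first-terms} gives $\gamma=\frac\ve2+\frac{2k+1}8\ve^2+\dots$, in agreement with \cite{De}.

\subsection{Holes shrinking to a typical point}

In this subsection $T$ has finitely many branches and $\inf|T'|>1$. Put $\Lambda_k=|(T^k)'|$ and $\chi=\mu(\log|T'|)$. Since $\log|T'|\in\BV$, the sequence $k^{-1/2}(\log\Lambda_k-k\chi)$ converges in law under $\mu$ to a centred normal distribution with some variance $\sigma^2\geq0$ \cite{HK}. For $H=[z,z+\ve]$ put
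\[
  \ell=\log\frac1\ve,\qquad
  X_\ve(z)=\frac{\gamma(H)-\mu(H)}{\mu(H)^2},\qquad
  N_\ve(z)=\min\{k:\ve\Lambda_k(z)\geq1\}.
\]

\begin{thm}\label{thm:typical}
\begin{enumerate}[a)]
\item As $\ve\to0$, the difference $X_\ve-N_\ve$ is bounded in $\mu$-probability, and $\ell^{-1/2}(X_\ve-\ell/\chi)$ converges in law to the centred normal distribution with variance $\sigma^2/\chi^3$.
\item For $\mu$-almost every $z$ we have $\limsup_{\ve\to0}X_\ve/\ell=1/\chi$.
\item Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing. For $\mu$-almost every $z$,
\[
  \lim_{\ve\to0}\frac{X_\ve}{\psi(\ell)}=0\quad\text{if }\sum_k\frac1{\psi(k)}<\infty,
  \qquad
  \liminf_{\ve\to0}\frac{X_\ve}{\psi(\ell)}=-\infty\quad\text{otherwise}.
\]
\end{enumerate}
\end{thm}

This contains \eqref{eq:typical-intro}. More precisely, the correction to $\gamma=\mu(H)$ is almost surely $o(\ve^2\ell(\log\ell)^{1+b})$ for every $b>0$, but it is not $\cO(\ve^2\ell\log\ell)$. The last order is the one predicted in \cite[section 4]{De}.

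For the proof put
\[
  d_k(z)=|T^kz-z|,\qquad b_k(z)=\dist\big(T^kz,\partial\,T^kZ_k(z)\big).
\]
Zero--one laws for recurrence like part b) of the next lemma are known, see e.g.\ \cite{HL}. We include a short proof for our class of maps.

\begin{lem}\label{lem:count}
\begin{enumerate}[a)]
\item For every $Y>0$ there are at most $CY$ cylinders, of all orders together, with $w(Z)\geq1/Y$. Moreover $m\{\min(b_k,d_k)<u\}\leq Cu$ for all $k\geq1$ and $u>0$.
\item If $r_k\searrow0$ and $\sum r_k=\infty$, then for $\mu$-almost every $z$ we have $d_k(z)<r_k$ infinitely often.
\end{enumerate}
\end{lem}

\begin{proof}
a) Choose $N$ with $w\leq\frac14$ on $\cZ_N$. Call $Z\in\cZ_k$ \emph{long} if $T^kZ$ is at least as long as the shortest image of a cylinder of order at most $N$. Long cylinders satisfy $m(Z)\geq cw(Z)$, so their weights sum to at most $C$ in each order. A point lies in a bounded number of cylinders with $w\in[1/Y,2/Y]$. Summing over dyadic ranges, we see that at most $CY$ long cylinders have $w\geq1/Y$.

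Of the elements of $\cZ_N$ that meet $T^kZ$, all but at most two are contained in it. Hence $Z$ contains at most two cylinders of order $k+N$ that are not long. Assign to each cylinder of order $k$ the long cylinder of order $k-jN$ that contains it, with $j\geq0$ minimal. For given $j$, a long cylinder $Z$ is assigned to at most $2^j$ cylinders, each of weight at most $4^{-j}w(Z)$. Summation over $j$ gives the first claim, and also $\sum_{\cZ_k}w\leq C$. The second claim follows, because on each $Z\in\cZ_k$ both $\{b_k<u\}$ and the interval $\{d_k<u\}$ have measure at most $Cuw(Z)$.

b) By a), almost surely $d_k\geq k^{-2}$ for large $k$. So we may assume $r_k\geq k^{-2}$. Let $I$ be an interval on which $\vf_0\geq c_0>0$, and let $E_k=I\cap\{d_k<r_k\}$. Divide $I$ into intervals $I_i$ of length in $[r_k/2,r_k]$ and use $\|P_0^k1_{I_i}-m(I_i)\vf_0\|\leq C\rho^k$. For large $k$ this gives
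\[
  c\,m(I)r_k\leq m(E_k)\leq m(I\cap\{d_k<3r_k\})\leq Cm(I)r_k,
\]
where $c$ depends only on $c_0$.

For $l>k$, take instead intervals $I_i$ of length in $[r_l/2,r_l]$. Let $I_i'$ and $I_i''$ be their $r_k$- and $r_l$-neighbourhoods, and put $f_i=1_{I_i'}P_0^k1_{I_i}$. Then $\sum_im(f_i)\leq Cm(I)r_k$ and $\|f_i\|\leq C(r_l+\rho^k)$. Therefore
\[
  m(E_k\cap E_l)\leq\sum_i\int_{I_i''}P_0^{l-k}f_i\,dm\leq Cm(I)\big(r_kr_l+\rho^{l-k}r_l+\rho^l\big).
\]
The inequality of Kochen and Stone \cite{KS},
\[
  m(\limsup E_k)\geq\limsup_{K\to\infty}\frac{\big(\sum_{k\leq K}m(E_k)\big)^2}{\sum_{k,l\leq K}m(E_k\cap E_l)},
\]
now gives $m(\limsup E_k)\geq c\,m(I)$. This applies equally to every subinterval of $I$, so $\limsup E_k$ has full measure in $I$ by the density theorem. Since $\vf_0\in\BV$, such intervals $I$ cover $\mu$-almost every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
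We only consider points $z$ at which $\vf_0$ is continuous and positive, so that $\mu(H)/\ve\to\vf_0(z)>0$. Note that $N_\ve\leq K\ell$ for a constant $K$ and small $\ve$.

Given $\delta\in(\ve,1)$, let $k+1$ be the first time with $\ve\Lambda_{k+1}(z)\geq\delta$. Then $\ve\Lambda_i(z)\leq C\delta$ for $i\leq k+1$, and $0<N_\ve-k\leq C\log(2/\delta)$. Call $z$ \emph{$\delta$-regular} if $H\subset Z_{k+1}(z)$ and $T^iH\cap H=\emptyset$ for $1\leq i\leq k$. In that case $A_k=H$, and Proposition~\ref{prop:second} gives
\begin{equation}\label{eq:regular}
  \|L_k\|\leq\frac{C\ve}{\delta},\qquad
  |X_\ve-N_\ve|\leq\frac C\delta\Big(\frac\ve{\mu(H)}\Big)^2 .
\end{equation}

\emph{Part a).} Suppose $z$ is not $\delta$-regular. Then there is a cylinder $Z\in\cZ_i$, $i\geq1$, with $w(Z)\geq\ve/(C\delta)$, such that $z$ is within $\ve$ of $\partial Z$ or of the interval $Z\cap\{d_i\leq\ve\}$. Each such cylinder accounts for a set of measure $\cO(\ve)$. By Lemma~\ref{lem:count}a) there are $\cO(\delta/\ve)$ of them. So the irregular points have measure $\cO(\delta)$, and the first claim follows from \eqref{eq:regular}. The second follows from the identity $\{N_\ve\leq j\}=\{\log\Lambda_j\geq\ell\}$ with $j=\lfloor\ell/\chi+x\sqrt\ell\rfloor$.

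\emph{Part c), convergent case.} We may assume $\psi(x)\leq1+x^2$. Fix $b\geq1$. By Lemma~\ref{lem:count}a) and the Borel--Cantelli lemma, almost surely $\min(b_i,d_i)\geq b/\psi(i/K)$ for all large $i$. Hence, for small $\ve$, we have $\min(b_i,d_i)\geq b/\psi(\ell)$ whenever $1\leq i\leq K\ell$.

Put $\delta=cb/\psi(\ell)$ with $c$ small and independent of $b$. For $i\leq k+1$ the interval $T^i(H\cap Z_i(z))$ has length at most $C\delta$, and $C\delta+\ve<\min(b_i,d_i)$. So $z$ is $\delta$-regular, and \eqref{eq:regular} gives
\[
  \limsup_{\ve\to0}\frac{|X_\ve-N_\ve|}{\psi(\ell)}\leq\frac{C}{b\,\vf_0(z)^2}.
\]
Let $b\to\infty$. Finally $N_\ve=o(\psi(\ell))$, because $1/\psi$ is monotone and summable.

\emph{Part b).} The preceding argument with $\psi(x)=1+x^2$ yields, almost surely and for small $\ve$, some $k<N_\ve$ with $\|L_k\|\leq C\ve\ell^2$. By \eqref{eq:LY},
\[
  \|L_{k+i}\|\leq C(\alpha^i\|L_k\|+\ve)\leq C\ve\qquad\text{for some }i=\cO(\log\ell).
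\]
Since $\mu(A_{k+i})\leq\mu(H)$, Proposition~\ref{prop:second} gives $X_\ve\leq N_\ve+\cO(\log\ell)$. By the ergodic theorem $N_\ve/\ell\to1/\chi$, which proves the upper bound. By a), $X_\ve/\ell\to1/\chi$ almost surely along a subsequence, which proves the lower bound.

\emph{Part c), divergent case.} Put $K'=1+\log\sup|T'|$ and $u_k=(k+\psi(K'k))^{-1}$. Cauchy's condensation test shows that $\sum u_k=\infty$. Then $r_k=u_k/(1+u_1+\dots+u_k)$ is decreasing and satisfies
\[
  \sum r_k=\infty,\qquad r_k\big(k+\psi(K'k)\big)\to0 .
\]

We first claim that almost surely
\begin{equation}\label{eq:not-both}
  b_k+d_k\geq c(z)(\log k)^{-2}\qquad(k\geq2).
\end{equation}
By induction on $k$, each endpoint of $T^kZ_k(z)$ has the form $T^jx$ with $x\in\cV$ and $j<k$, where $T^j$ is a diffeomorphism between $x$ and $T^{k-j}z$. In particular $\dist(T^{k-j}z,\cV)\leq(\inf|T'|)^{-j}$. By Borel--Cantelli, almost surely both $\dist(T^iz,\cV)$ and $\dist(z,T^i\cV)$ are at least $c(z)(i+1)^{-2}$ for all $i$. The first bound forces $j=\cO(\log k)$. Since $b_k+d_k\geq|z-T^jx|$ for the nearer endpoint, the second bound gives \eqref{eq:not-both}.

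By Lemma~\ref{lem:count}b) and \eqref{eq:not-both}, almost surely there are infinitely many $k$ with $d_k<r_k$ and $b_k>4r_k$. For large such $k$, the map $x\mapsto T^kx-x$ sends a subinterval $I_Z\ni z$ of $Z=Z_k(z)$ onto $(-r_k,r_k)$. Let $x_Z$ be its zero and put
\[
  U_Z=\{y\in I_Z:y<x_Z,\ d_k(y)>r_k/2\}.
\]
Bounded distortion gives $m(U_Z)\geq c\,m(I_Z)$. Hence, for each $k_0$, the set of points lying in infinitely many $I_Z$ but in no $U_Z$ of order $\geq k_0$ contains none of its density points, and so is null. (This is Cassels' argument \cite{Ca}.) Thus almost surely $z\in U_Z$ for infinitely many $k$.

For such $k$ take $\ve=2(x_Z-z)$, which is comparable to $r_kw(Z)$. The interval $T^k[z,x_Z]$ has the midpoint $x_Z$ of $H$ as an endpoint, and its length is at least $\ve/2$. So it covers one half of $H$, whence
\[
  \mu(H\cap T^{-k}H)\geq c(z)\,\ve\,w(Z)\geq c(z)\,\ve^2/r_k .
\]
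For large $k$ we have $r_k>d_k\geq k^{-2}$, and therefore $ck\leq\ell\leq K'k$. Apply Proposition~\ref{prop:second} at a time $n\in[k,Ck]$ with $\alpha^n\leq\ve$. Since $\mu(A_n)\leq\mu(H)-\mu(H\cap T^{-k}H)$, we obtain $X_\ve\leq C(z)k-c(z)/r_k$. By the choice of $r_k$, it follows that $X_\ve/\psi(\ell)\to-\infty$ along these values of $\ve$.
\end{proof}

\section{Related results}\label{sec:related}

\subsection{Perturbation theory}
For $n=0$, formula \eqref{eq:main} is the classical series for perturbations that are small in norm \cite[Chapters II and VII]{Ka}. Our proof of it uses a version of the argument principle for operator functions \cite{GS}. The idea that a weak perturbation becomes small in norm after iteration underlies \cite{BY} and \cite{KL99}. What we add is the factorization in Lemma~\ref{lem:factor}, which turns this idea into an identity without remainder.

The higher order theories of \cite{GL,Ta} start from a Taylor expansion of $P_\ve$ in $\ve$ on a scale of spaces, and they produce expansions in integer powers of $\ve$. By Theorem~\ref{thm:periodic}, expansions of that form do not exist in general for holes.

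\subsection{Small holes}
For a cylinder hole in a Markov shift, the open system has a characteristic equation built from the correlation polynomial of a word, see \cite{Li,GDA,CKD}. The paper \cite{CKD} also factors $\Id-zP_H$ through the closed operator, and it obtains the term $\ve^2\log\ve$ for cylinders by a formal expansion that neglects self-overlaps at aperiodic points. For interval holes, Theorem~\ref{thm:typical} shows that this term is correct in probability but not almost surely. A heuristic expansion in correlation functions was given in \cite{BD}.

For the doubling map and holes $[0,\ve]$, Dettmann \cite{De} computed an expansion with fractal coefficients and expected it to hold for almost every phase. Theorem~\ref{thm:periodic}b) is a statement of this kind for general maps and positions. Series with a similar pattern of logarithms appear in \cite{DFSU}, for the dimension of sets of bounded continued fractions; there the perturbation is small in norm. The set $A$ at a periodic point is the one used in \cite{FFT}.

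\subsection{What is not covered}
Theorem~\ref{thm:main} needs $\lambda_0$ to lie outside the essential spectral radius. It therefore does not contain the variant without spectral gap in \cite[Remark 2.2]{KL09}, nor the first order formula for cocycles in \cite{AFGV}.

\section{Proof of the main theorem}\label{sec:proof}

Dividing both operators by $\lambda_0$, we assume $\lambda_0=1$, so that $L_k=P^kD$. Until the end of the proof of Theorem~\ref{thm:main}, constants depend only on $P_0$, and $c_*$ is chosen last. Put $G_0=G\Pi$ and $G_1=G(\Id-\Pi)$. Then $G_1$ is holomorphic at $1$, and
\[
  G_1(\zeta-P_0)=(\zeta-P_0)G_1=\Id-\Pi,\qquad G_1\Pi=\Pi G_1=0 .
\]

Fix $r\leq\frac14$ so small that $P_0$ has no spectrum in $B_0\setminus\{1\}$ and none in $\{1-r\leq|\zeta|<1\}$. If $1$ is the only spectral value of modulus at least one, let $\Omega=\{|\zeta|\geq1-r/(n+1)\}$. Otherwise let $\Omega$ be the union of $B_n$ and a fixed half-line in $\{|\zeta|\geq1\}$ that starts at $1$ and meets no other spectral value. In both cases $\Omega$ is connected and unbounded, and
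\begin{equation}\label{eq:bounds}
\begin{aligned}
  &\|G_1\|\leq C,\quad |\zeta|^{-k}\leq2\ \ (k\leq n+1)&&\text{on }\Omega,\\
  &\|G_0\|\leq C(n+1)^s&&\text{on }\Omega\setminus\operatorname{int}B_n .
\end{aligned}
\end{equation}
Define
\[
  W(\zeta)=\zeta^{-n}L_n,\qquad
  \cA(\zeta)=\zeta-P_0+W(\zeta),\qquad
  U(\zeta)=\Id-\sum_{k=0}^{n-1}\zeta^{-(k+1)}L_k .
\]
The operator $\cA$ is close in norm to $\zeta-P_0$. The first lemma shows that it is equivalent to $\zeta-P$.

\begin{lem}\label{lem:factor}
On $\Omega$ the operator $U$ is invertible, and
\begin{equation}\label{eq:factor}
  (\zeta-P)\,U(\zeta)=\cA(\zeta).
\end{equation}
Moreover, $\zeta-P$ is invertible on $\Omega\setminus\operatorname{int}B_n$.
\end{lem}

\begin{proof}
Since $PL_k=L_{k+1}$, the sum in $(\zeta-P)U$ telescopes:
\[
  (\zeta-P)U=\zeta-P-\sum_{k<n}\big(\zeta^{-k}L_k-\zeta^{-(k+1)}L_{k+1}\big)=\zeta-P-D+\zeta^{-n}L_n .
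\]
This is \eqref{eq:factor}. It implies
\[
  \big[\Pi+G_1(\zeta-P)\big]U=\Pi U+G_1\cA=\Id-\sum_{k<n}\zeta^{-(k+1)}\Pi L_k+G_1W .
\]
By \eqref{H} and \eqref{eq:bounds}, the right-hand side is within $Cc_*\leq\frac12$ of the identity. Hence $U$ has a left inverse $Y$ that is continuous on $\Omega$. The subset of $\Omega$ on which $U$ is invertible is open. It is also closed, since it equals $\{UY=\Id\}$, and it contains all large $\zeta\in\Omega$. So it is all of $\Omega$.

On $\Omega\setminus\operatorname{int}B_n$ we have $\|WG\|\leq Cc_*\leq\frac12$. There $\cA=(\Id+WG)(\zeta-P_0)$ is invertible, and hence so is $\zeta-P$.
\end{proof}

Next we reduce to $V_0$. Near $B_n$ define the holomorphic functions
\[
  \Psi=(\Id+G_1W)^{-1}|_{V_0},\qquad
  \Phi=\Pi(\Id+WG_1)^{-1},\qquad
  S=(\zeta-P_0)|_{V_0}+\Pi W\Psi .
\]
Thus $\Psi:V_0\to V$, $\Phi:V\to V_0$ and $S:V_0\to V_0$. On $\partial B_n$ we have
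\begin{equation}\label{eq:Xi}
  S=(\Id+\Xi)(\zeta-P_0)|_{V_0},\qquad
  \Xi:=\Pi W\Psi G_0|_{V_0},\qquad\|\Xi\|\leq Cc_*\leq\tfrac12 .
\end{equation}
So $\det S$ has no zeros on $\partial B_n$, and finitely many inside.

\begin{lem}\label{lem:reduce}
The function $(\zeta-P)^{-1}-U\Psi S^{-1}\Phi$ extends holomorphically to a neighbourhood of $B_n$. So does $\tr(S^{-1}\Phi U\Psi)-(\det S)'/\det S$.
\end{lem}

\begin{proof}
We have $\Psi=\Id-G_1W\Psi$ on $V_0$ and $\Phi=\Pi-\Phi WG_1$. Also $\Phi W=\Pi W\Psi$ on $V_0$. These relations give
\[
  \Pi\Psi=\Phi|_{V_0}=\Id,\qquad\cA\Psi=S,\qquad\Phi\cA=S\Pi .
\]
The operator $\tilde G=G_1(\Id+WG_1)^{-1}=(\Id+G_1W)^{-1}G_1$ is holomorphic near $B_n$ and satisfies $\cA\tilde G=\Id-\Phi$ and $\tilde G\cA=\Id-\Psi\Pi$. Therefore $\cA^{-1}=\tilde G+\Psi S^{-1}\Phi$ wherever $\det S\neq0$. Since $(\zeta-P)^{-1}=U\cA^{-1}$, the first claim follows.

Now differentiate the identity $(\zeta-P)U\Psi=S$ and apply $\Phi$. As $\Phi(\zeta-P)=\Phi\cA U^{-1}=S\Pi U^{-1}$, we get
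\[
  \Phi U\Psi=S'-S\,\Pi U^{-1}(U\Psi)' .
\]
Multiply by $S^{-1}$ and take the trace. The last term becomes holomorphic, because $U$ is invertible on all of $B_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce}, the resolvent of $P$ has finitely many poles in $B_n$, with residues of finite rank. So the spectrum of $P$ in $B_n$ consists of finitely many eigenvalues $\zeta_i$ of finite multiplicity. Let $F$ be any function holomorphic near $B_n$. With all integrals taken over $\partial B_n$, Lemma~\ref{lem:reduce} and the cyclicity of the trace give
\[
  \sum_iF(\zeta_i)=\tr\frac1{2\pi i}\oint F(\zeta)(\zeta-P)^{-1}\,d\zeta
  =\frac1{2\pi i}\oint F\,\frac{(\det S)'}{\det S}\,d\zeta .
\]
By \eqref{eq:Xi}, $\det S=(\zeta-1)^d\exp\tr\log(\Id+\Xi)$. An integration by parts yields
\begin{equation}\label{eq:parts}
  \sum_iF(\zeta_i)=d\,F(1)+\frac1{2\pi i}\oint F'\sum_{k\geq1}\frac{(-1)^k}{k}\tr\Xi^k\,d\zeta .
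\end{equation}
The choice $F=1$, together with Lemma~\ref{lem:factor}, proves a).

For b), expand $\Xi=\sum_{i\geq0}(-1)^i\,\Pi(WG_1)^iWG_0|_{V_0}$. Consider the words in the two letters $WG_0$ and $WG_1$ that contain $WG_0$ exactly $k$ times. Then $(-1)^k\tr\Xi^k$ is the sum of the traces of those words that end with $WG_0$, where a word of length $j$ carries the sign $(-1)^j$. By cyclicity, the words of length $j$ that end with $WG_0$ contribute the fraction $k/j$ of the sum over all such words of length $j$. Hence
\[
  \sum_{k\geq1}\frac{(-1)^k}{k}\tr\Xi^k=\sum_{j\geq1}\frac{(-1)^j}{j}\tr\big[(WG)^j-(WG_1)^j\big].
\]
The rearrangement is legitimate. Indeed, there are fewer than $2^j$ words of length $j$, and on $\partial B_n$ each has rank at most $d$ and norm at most $(C(n+1)^s\|L_n\|)^j$. Now insert this identity in \eqref{eq:parts}. Since $(WG_1)^j$ is holomorphic in $B_n$, and $1$ is the only pole of $G$ there, the integral of the $j$-th term is $\Gamma_j$. The circle has radius $r/(n+1)$, which gives \eqref{eq:term-bound}.

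For c), let $s=1$, and let $\Pi'$ be the spectral projection of $P$ associated with $B_n$. By Lemma~\ref{lem:reduce},
\[
  \Pi\Pi'=\frac1{2\pi i}\oint\Pi U\Psi\,S^{-1}\,\Phi\,d\zeta .
\]
On $\partial B_n$ we have
\[
  \Pi U\Psi=\Id+\cO(c_*),\qquad
  S^{-1}=\frac{\Id+\cO(c_*)}{\zeta-1},\qquad
  \Phi=\Pi+\cO(\|\Pi L_n\|).
\]
Thus $\Pi\Pi'|_{V_0}=\Id+\cO(c_*)$ is invertible, and $\|\Pi\Pi'(\Id-\Pi)\|\leq C\|\Pi L_n\|$. It follows that $N:=(\Pi\Pi'|_{V_0})^{-1}\Pi\Pi'$ is a projection onto $V_0$ with
\[
  \|N-\Pi\|=\|N(\Id-\Pi)\|\leq C\|\Pi L_n\| .
\]
Its kernel contains $\ker\Pi'$. Both have codimension $d$, so they are equal, and $\ker N$ is invariant under $P$. Hence $M:=NP|_{V_0}$ satisfies $NP=MN$, and its eigenvalues are the $\zeta_i$. The discs $B_n$ are nested, and for admissible $n$ each contains exactly $d$ eigenvalues. So $\Pi'$, $N$ and $M$ do not depend on $n$.

Finally, $P_0=\Id$ on $V_0$ gives $ND|_{V_0}=\Id-M$. Therefore
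\[
  M^k(\Id-M)=NP^kD|_{V_0}=\Pi L_k|_{V_0}+(N-\Pi)L_k|_{V_0},
\]
which proves \eqref{eq:matrix}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KL09}]
Put $\zeta=\lambda_\ve/\lambda_0$ and $\hat P=\lambda_\ve^{-1}P_\ve$. From $\lambda_0-\lambda_\ve=\nu_0(D_\ve\vf_\ve)$ we get $\zeta=1+\cO(\eta_\ve)$, and hence $\|\nu_0(\hat P-\Id)\|=\cO(\eta_\ve)$. Consequently
\[
  \nu_0\hat P^k-\nu_0=\sum_{i<k}\nu_0(\hat P-\Id)Q_\ve^i=\cO(\eta_\ve)
\]
uniformly in $k$. In the limit $k\to\infty$ this gives $\|\nu_\ve-\nu_0\|=\cO(\eta_\ve)$. So $\nu_0\hat P^kD_\ve$ and $\nu_\ve D_\ve$ are $\cO(\eta_\ve)$. Moreover $\nu_\ve(D_\ve\vf_0)=(\lambda_0-\lambda_\ve)\nu_\ve(\vf_0)$. Using $\hat P^k=\vf_\ve\otimes\nu_\ve+Q_\ve^k$ for $k\geq1$, we conclude that
\begin{gather*}
  \|\Pi L_k\|\leq C|\zeta|^k\eta_\ve,\qquad
  \|L_k\|\leq C|\zeta|^k(\eta_\ve+\rho^k),\\
  \|L_k\vf_0\|\leq C|\zeta|^k\big(|1-\zeta|+\rho^k\|D_\ve\vf_0\|\big).
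\end{gather*}
The first two bounds show that every $n\in[n_0,c/\eta_\ve]$ is admissible, for suitable $n_0$ and $c$. For small $c$ we also have $\zeta\in B_n$, so $\zeta=\zeta_1$. The series and its estimate now follow from Theorem~\ref{thm:main}b). Formula \eqref{eq:finite-time} follows from the third bound and \eqref{eq:matrix}, used with the admissible time $n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KL99}]
Put $\vartheta=\alpha/|\lambda_0|<1$. The hypotheses give
\[
  \|L_k\|\leq C\vartheta^k+C_k\tau_\ve,\qquad
  \|L_k\Pi\|\leq C\vartheta^k\|D_\ve\Pi\|+C_k\tau_\ve .
\]
From $\Pi D_\ve=(P_0|_{V_0})^{-k}\Pi P_0^kD_\ve$ we get $\limsup_{\ve\to0}\|\Pi D_\ve\|\leq Ck^{s-1}\vartheta^k$ for every $k\geq1$. Hence $\eta_\ve=\|\Pi D_\ve\|\to0$. The recursion
\[
  \Pi P_\ve^{k+1}D_\ve=P_0\,\Pi P_\ve^kD_\ve-\Pi D_\ve P_\ve^kD_\ve
\]
gives $\|\Pi L_k\|\leq C_k\eta_\ve$. This proves a).

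For b), fix one $n$ that is admissible for all small $\ve$. The same recursion gives the matrix form of \eqref{eq:an}. By \eqref{eq:matrix} with $k=0$, we have $\Id-M_\ve=\cO(|\Delta_\ve|)$ and $M_\ve\to\Id$. For general $k$, \eqref{eq:matrix} then yields
\[
  \limsup_{\ve\to0}\Big\|\frac{\lambda_0(\Id-M_\ve)}{\Delta_\ve}-b+\sum_{i<k}\lambda_0^{-(i+1)}q_i\Big\|\leq C\vartheta^k,
\]
with $C$ independent of $k$. So the partial sums form a Cauchy sequence, and the claim follows as $k\to\infty$.
\end{proof}

\end{document}
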